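\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Lp}{\mathbb{L}^{+}}
\newcommand{\Om}{\mathbf{\Omega}^{NSTOP}}
\newcommand{\Rp}{\mathbb{R}_{+}}

\begin{document}
\title[Normal invariants, fiber by fiber]{Normal invariants of generalized manifolds, fiber by fiber}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X^{n}$ be an oriented closed generalized manifold of dimension $n\ge 5$. Hegenbarth and Repov\v{s} defined a map $t:\mathcal{N}(X^{n})\to H^{st}_{n}(X^{n};\Lp)$ from normal bordism classes of normal degree one maps to Steenrod $\Lp$-homology, and proved that it is bijective. We give a short proof of their theorem. Up to Spanier-Whitehead duality, $t$ is induced on sections by a map between two fiber bundles over $X^{n}$, and on the homotopy groups of each fiber this map is the surgery obstruction isomorphism $\pi_{j}(G/TOP)\to L_{j}(\mathbb{Z})$. The proof needs no products or orientations in $\mathbb{L}$-theory, and it does not assume the theorem for topological manifolds.
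\end{abstract}
\maketitle

\section{Introduction}\label{s1}

By a {\it closed generalized $n$-manifold} we shall mean a compact connected Euclidean neighborhood retract $X=X^{n}$ with the local homology groups of $\mathbb{R}^{n}$. All manifolds, generalized or not, will be oriented. A {\it normal degree one map} $(f,b)$ to $X$ consists of a degree one map $f:M\to X$ from a closed topological $n$-manifold, covered by a map $b:\nu_{M}\to\xi$ of stable $TOP$-bundles. We write $\mathcal{N}(X)$ for the set of normal bordism classes of such maps, where $\xi$ is allowed to vary.

Let $\Lp=\mathbb{L}\langle 1\rangle$ be the {\it connected surgery spectrum}. Thus $\pi_{j}(\Lp)=L_{j}(\mathbb{Z})$ for $j\ge 1$, and $\pi_{j}(\Lp)=0$ for $j\le 0$. By comparing $(f,b)$ with a fixed normal degree one map $(f_{0},b_{0})$, Hegenbarth and Repov\v{s}~\cite{HR20} obtained a map
\[
t:\mathcal{N}(X)\to H^{st}_{n}(X;\Lp)
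\]
with values in Steenrod homology. Our purpose is to give a simple proof of the main result of their subsequent paper.

\begin{theorem}[{cf. Hegenbarth and Repov\v{s}~\cite[Theorem 1.2]{HR21}}]\label{main}
Let $X$ be an oriented closed generalized $n$-manifold, $n\ge 5$. For every choice of the reference map $(f_{0},b_{0})$, the map $t:\mathcal{N}(X)\to H^{st}_{n}(X;\Lp)$ is bijective.
\end{theorem}

The proof in \cite{HR21} pulls normal maps back to the domain $M_{0}$ of $f_{0}$, establishes a composition formula, and then invokes the theorem that for the manifold $M_{0}$ the map $t$ is Poincar\'{e} duality in $\mathbb{L}$-theory. The closest earlier result is the corresponding bijection for finite Poincar\'{e} complexes, which belongs to Ranicki's theory of the total surgery obstruction (cf. Ranicki~\cite{Ra79}, \cite[Chapters 16 and 17]{Ra92}). It is proved in detail by K\"{u}hl, Macko and Mole~\cite[Section 14]{KMM13}, again by identifying the map with a duality isomorphism. Both arguments require the symmetric $\mathbb{L}$-spectrum with its ring structure and its action on $\Lp$, the canonical $\mathbb{L}$-theory Thom classes of $TOP$-bundles, and a formula which expresses the normal invariant as a product.

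We shall use none of these. The plan is to construct a commutative diagram
\begin{equation}\label{d1}
\begin{CD}
\mathcal{N}(X) @>{t}>> H^{st}_{n}(X;\Lp)\\
@V{\cong}VV @A{\cong}A{SD}A\\
[X,G/TOP] @>{d_{\xi_{0}}}>> [X^{\xi_{0}},\Lp]
\end{CD}
\end{equation}
where $X^{\xi_{0}}$ is the Thom spectrum of the target bundle of $b_{0}$, and the vertical bijections are classical. In Section~\ref{s2} we describe $t$, and in Section~\ref{s3} we construct the diagram. The lower map makes sense for any bundle over any complex, and it is natural. In Section~\ref{s4} we show that naturality alone reduces its bijectivity to the case of trivial bundles over spheres, which is the computation of $\pi_{*}(G/TOP)$.

The two main devices have been used before. Differences of normal maps are described by means of $MSG/MSTOP$ and $S$-duality in \cite{Ra79} and \cite[Section 14]{KMM13}. A comparison of homotopy fibers with $G/TOP$ gives the criterion for the existence of a $TOP$-reduction in \cite{Ra79} and \cite[Section 13]{KMM13} (see also Lurie~\cite{Lu11} for a local-to-global account of the PL theory). Our contribution is to make such a comparison directly for the difference class, so that the multiplicative theory is no longer needed.

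\begin{remark}\label{r1}
In \cite{HR20,HR21}, the reference map is obtained from the canonical $TOP$-reduction of Ferry and Pedersen~\cite[Theorem 16.6]{FP95}. Whether this reduction always exists has since been called into question (cf. Hebestreit, Land, Weiss and Winges~\cite{HLWW24}, and Land and Volpe~\cite{LV26}). We neither use nor prove its existence. A reference map is part of the definition of $t$, so Theorem~\ref{main} covers every case in which $t$ is defined.
\end{remark}

\section{Description of the map $t$}\label{s2}

Bundles and spherical fibrations will be stable and oriented. If $\xi$ is represented in rank $k$ over $K$, with Thom space $T(\xi)$, then $K^{\xi}=\Sigma^{-k}\Sigma^{\infty}T(\xi)$ is its {\it Thom spectrum}. We denote a bundle and its classifying map by the same letter, and we regard $BSTOP\to BSG$ as an inclusion. Signs which depend only on dimensions do not affect bijectivity and will be ignored.

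A closed generalized $n$-manifold is homotopy equivalent to a finite $n$-di\-men\-sion\-al Poincar\'{e} complex (cf. West~\cite{We77}, and Land and Volpe~\cite{LV26}). In particular, its Steenrod homology agrees with its ordinary generalized homology, since both are homotopy invariant and they agree on finite complexes (cf. Kahn, Kaminker and Schochet~\cite{KKS77}). In parts I and II below, and in Section~\ref{s3}, $X$ may be any space homotopy equivalent to a finite connected oriented Poincar\'{e} complex of dimension $n\ge 1$. This will allow us to take $X$ to be a sphere.

\subsection*{I}
We begin with the classical results on which the proof rests. The Pontryagin-Thom collapse of a closed $n$-manifold $M$ is a class $\rho_{M}\in\pi_{n}(M^{\nu_{M}})$. Hence a normal degree one map $(f,b)$ determines $\alpha=b_{*}(\rho_{M})\in\pi_{n}(X^{\xi})$. We fix one such map, $f_{0}:M_{0}\to X$, $b_{0}:\nu_{M_{0}}\to\xi_{0}$, with class $\alpha_{0}\in\pi_{n}(X^{\xi_{0}})$.

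\smallskip
(A) {\it Normal maps.} For every $(f,b)$ there is a fiber homotopy equivalence $h:\xi_{0}\to\xi$ of the underlying spherical fibrations, unique up to homotopy, with $h_{*}(\alpha_{0})=\alpha$. Write $\xi=\xi_{0}\oplus\eta$. Then $h$ amounts to a fiber homotopy trivialization of $\eta$, so it gives a map $g:X\to G/TOP$. The assignment $(f,b)\mapsto g$ is a bijection $\mathcal{N}(X)\to[X,G/TOP]$ (cf. Wall~\cite[Section 3]{Wa67}, \cite[Chapter 10]{Wa99}; for topological transversality, cf. Kirby and Siebenmann~\cite[Essay III]{KS77}, and Freedman and Quinn~\cite[Chapter 9]{FQ90}).

\smallskip
(B) {\it $S$-duality.} Let $\Delta:X^{\xi_{0}}\to X_{+}\wedge X^{\xi_{0}}$ be the Thom diagonal. For every spectrum $\mathbb{E}$, the map
\[
SD:[X^{\xi_{0}},\mathbb{E}]\to\pi_{n}(X_{+}\wedge\mathbb{E})=H_{n}(X;\mathbb{E}),\qquad
u\mapsto(Id\wedge u)\circ\Delta\circ\alpha_{0},
\]
is an isomorphism (cf. Wall~\cite[Section 3]{Wa67}, and Browder~\cite[Section I.4]{Br72}).

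\smallskip
(C) {\it The Pontryagin-Thom theorem for normal spaces.} An $(n+1)$-dimensional {\it normal space with manifold boundary} consists of a pair $(N,\partial N)$ in which $\partial N$ is a closed $n$-manifold, a map $\nu:(N,\partial N)\to(BSG,BSTOP)$ extending $\nu_{\partial N}$, and a class $\rho\in\pi_{n+1}(N^{\nu},(\partial N)^{\nu})$ with $\partial\rho=\rho_{\partial N}$. The bordism spectrum $\Om$ of these objects is equivalent to the cofiber $MSG/MSTOP$. Under this equivalence, the class $[N]\in H_{n+1}(X;\Om)$ defined by a map $r:N\to X$ is the image of $\rho$ under the map of Thom spectra induced by
\[
(r,\nu):(N,\partial N)\to(X\times BSG,\,X\times BSTOP)
\]
(cf. Quinn~\cite{Qu72}, Ranicki~\cite{Ra79}, and K\"{u}hl, Macko and Mole~\cite{KMM13}).

\smallskip
(D) {\it The quadratic signature.} Let $\sigma:\Om\to\Sigma\Lp$ be Ranicki's map of spectra \cite[p.~287]{Ra79}, which is denoted by $sign^{\mathbb{L}}$ in \cite{HR21}. On $\pi_{j+1}$, it sends the mapping cylinder of a normal degree one map $M^{j}\to S^{j}$ to the surgery obstruction of that map in $L_{j}(\mathbb{Z})$ (cf. Ranicki~\cite[p.~622]{Ra81}, and K\"{u}hl, Macko and Mole~\cite[Section 3]{KMM13}).

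\smallskip
(E) {\it The homotopy groups of $G/TOP$.} The space $G/TOP$ is simply connected, and the surgery obstruction $\pi_{j}(G/TOP)\cong\mathcal{N}(S^{j})\to L_{j}(\mathbb{Z})$ is bijective for all $j\ge 1$ (cf. Kirby and Siebenmann~\cite[Essay V, Theorem C.1]{KS77}, and \cite[Section 1]{KMM13}).

\smallskip
All five results are also used in the earlier proofs.

\subsection*{II}
Let $(f,b)$ be a normal degree one map to $X$. The equivalence $h$ in (A) is classified by a homotopy from $\xi_{0}$ to $\xi$ in $BSG$,
\[
\gamma:(I\times X,\partial I\times X)\to(BSG,BSTOP).
\]
Attach the mapping cylinders of $f_{0}$ and $f$ to $0\times X$ and $1\times X$, respectively:
\[
N=\operatorname{Cyl}(f_{0})\cup(I\times X)\cup\operatorname{Cyl}(f),\qquad \partial N=M\amalg -M_{0}.
\]
Let $c:(N,\partial N)\to(I\times X,\partial I\times X)$ collapse the two mapping cylinders onto their bases, let $p:I\times X\to X$ be the projection, and put
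\begin{equation}\label{e1}
\nu=\gamma\circ c,\qquad r=p\circ c.
\end{equation}
The maps $b_{0}$ and $b$ identify $\nu|_{\partial N}$ with $\nu_{\partial N}$. In $N^{\nu}$, the three pieces of $N$ provide homotopies from $\rho_{M_{0}}$ to $\alpha_{0}$, from $\alpha_{0}$ to $\alpha$, and from $\alpha$ to $\rho_{M}$. Together they form a class $\rho$ with
\begin{equation}\label{e2}
\partial\rho=\rho_{M}-\rho_{M_{0}}.
\end{equation}
Thus $N$ is a normal space with manifold boundary over $X$, and we set
\[
\tau(f,b)=\sigma_{*}[N]\in H_{n}(X;\Lp).
\]
Lemma~\ref{l2} will show that this depends only on the class of $(f,b)$ in $\mathcal{N}(X)$.

\subsection*{III}
Now let $X$ be a closed generalized $n$-manifold. The map $t$ is defined by carrying out the same construction over a telescope, as follows (cf. \cite[Section 4]{HR20} and \cite[Section 2]{HR21}).

Take a sequence of successively finer open coverings of $X$, with mesh tending to zero. The mapping telescope of their nerves is compactified by a cone with vertex $c_{0}$ at one end, and by $X$ at the other. Call the result $F$, and put $F_{0}=F\setminus(X\cup\{c_{0}\})$ and $\Rp=(0,\infty)$. The canonical maps from $X$ to the nerves assemble to a proper map $\Gamma:X\times\Rp\to F_{0}$, whose completion is
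\[
\bar{\Gamma}:X\times[0,\infty]\to F,\qquad \bar{\Gamma}(x,0)=c_{0},\quad\bar{\Gamma}(x,\infty)=x.
\]
There is also a map $\Lambda:F_{0}\to X$ such that $\Lambda\circ\Gamma$ is homotopic to the projection.

Let $N'$ be the union along $F_{0}$ of the mapping cylinders of $\Gamma\circ(f_{0}\times Id)$ and $\Gamma\circ(f\times Id)$. As above, we insert a collar $I\times F_{0}$ between them. The bundle data on $N'$ are pulled back from $X$ by $\Lambda$, and its collapse map is pushed forward from $N\times\Rp$ by $\Gamma$. This locally finite normal space has a class $[N']\in H^{lf}_{n+2}(F_{0};\Om)$. By definition, $t(f,b)=\sigma_{*}\partial[N']$, where $\partial$ is the boundary map
\[
H^{lf}_{n+2}(F_{0};\Om)\cong H^{st}_{n+2}(F,X\cup\{c_{0}\};\Om)\to H^{st}_{n+1}(X;\Om).
\]

\begin{lemma}\label{l1}
Under the identification $H^{st}_{n}(X;\Lp)=H_{n}(X;\Lp)$, we have $t(f,b)=\tau(f,b)$.
\end{lemma}

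\begin{proof}
The map $\Gamma$ induces a proper map $N\times\Rp\to N'$ over $F_{0}$. It is the identity on the boundary, and by construction it preserves the normal structures. Its mapping cylinder is therefore a locally finite normal bordism, so $[N']=\Gamma_{*}([N]\times[\Rp])$. The boundary of $[N]\times[\Rp]$ at $X\times\{\infty\}$ is $[N]$, and $\bar{\Gamma}$ is the identity there. Naturality of the boundary map gives $\partial[N']=[N]$.
\end{proof}

\section{Factorization through a difference class}\label{s3}

\subsection*{I}
We first define the lower map of diagram~\ref{d1}. Let $K$ be any space of the homotopy type of a CW-complex, with maps $\xi:K\to BSTOP$ and $g:K\to G/TOP$. The map $g$ is a $TOP$-bundle $\eta$ with a fiber homotopy trivialization. Adding $\xi$, we get a homotopy from $\xi$ to $\xi\oplus\eta$ in $BSG$,
\[
\gamma=\gamma(\xi,g):(I\times K,\partial I\times K)\to(BSG,BSTOP).
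\]
The identity over $0\times K$ extends, uniquely up to homotopy, to a fiber homotopy equivalence between $\gamma$ and $I\times\xi$. This identifies the pair of Thom spectra of $\gamma$ with $(I_{+}\wedge K^{\xi},\partial I_{+}\wedge K^{\xi})$, whose quotient is $\Sigma K^{\xi}$. So $\gamma$ induces the first map in
\[
\Sigma K^{\xi}\xrightarrow{\ T(\gamma)\ }MSG/MSTOP\xrightarrow{\ \sigma\ }\Sigma\Lp .
\]
The {\it difference class} $d_{\xi}(g)\in[K^{\xi},\Lp]$ is the desuspension of this composition.

It depends only on the homotopy class of $g$. Each step of the construction commutes with pullback, so for every map $\varphi:K'\to K$ we have
\begin{equation}\label{e3}
d_{\varphi^{*}\xi}(g\circ\varphi)=\varphi^{*}d_{\xi}(g),
\end{equation}
where $\varphi^{*}$ on the right is composition with the induced map $(K')^{\varphi^{*}\xi}\to K^{\xi}$.

\subsection*{II}
We return to $X$ and $(f_{0},b_{0})$.

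\begin{lemma}\label{l2}
If $(f,b)$ corresponds to $g:X\to G/TOP$ under {\rm (A)}, then
\[
\tau(f,b)=SD(d_{\xi_{0}}(g)).
\]
\end{lemma}

\begin{proof}
By the definition of $g$, the homotopy $\gamma$ used to construct $N$ is $\gamma(\xi_{0},g)$. By (C) and \eqref{e1}, the class $[N]$ is obtained from $\rho$ by applying first $c$ and then $(p,\gamma)$.

The class $c_{*}(\rho)$ lies in
\[
\pi_{n+1}(I_{+}\wedge X^{\xi_{0}},\partial I_{+}\wedge X^{\xi_{0}})=\pi_{n+1}(\Sigma X^{\xi_{0}}).
\]
Every element of this group is a suspension $\Sigma a$, and its boundary at the $0$-end is $-a$. On $M_{0}$ the map $c$ is $f_{0}$, covered by $b_{0}$. So by \eqref{e2}, the boundary of $c_{*}(\rho)$ at the $0$-end is $-\alpha_{0}$. Hence $c_{*}(\rho)=\Sigma\alpha_{0}$.

The map induced by $(p,\gamma)$ records the point of $X$ over which a vector lies, together with the image of that vector under $T(\gamma)$. In other words, it is
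\[
\Sigma X^{\xi_{0}}\xrightarrow{\ \Sigma\Delta\ }X_{+}\wedge\Sigma X^{\xi_{0}}\xrightarrow{\ Id\wedge T(\gamma)\ }X_{+}\wedge MSG/MSTOP.
\]
Applying $\sigma$ and desuspending, we get $\sigma_{*}[N]=(Id\wedge d_{\xi_{0}}(g))\circ\Delta\circ\alpha_{0}$, as asserted.
\end{proof}

\noindent{\bf Summary:} By Lemmas~\ref{l1} and~\ref{l2}, diagram~\ref{d1} commutes. Its vertical maps are bijective by (A) and (B).

\section{Proof of Theorem~\ref{main}}\label{s4}

It remains to show that the difference class is bijective. We start with spheres.

\begin{lemma}\label{l3}
If $\varepsilon$ is the trivial bundle over $S^{j}$, $j\ge 1$, then the map $d_{\varepsilon}:[S^{j},G/TOP]\to[(S^{j})^{\varepsilon},\Lp]$ is bijective.
\end{lemma}

\begin{proof}
Take $X=S^{j}$, $f_{0}=Id$ and $\xi_{0}=\varepsilon$, and consider the composition
\[
[S^{j},G/TOP]\xrightarrow{\ d_{\varepsilon}\ }[(S^{j})^{\varepsilon},\Lp]\xrightarrow{\ SD\ }H_{j}(S^{j};\Lp)\to H_{j}(pt;\Lp)=L_{j}(\mathbb{Z}).
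\]
The second map is bijective by (B). So is the third, because it is a split surjection with kernel $\pi_{0}(\Lp)=0$. Since $f_{0}=Id$, the space $N$ is just the mapping cylinder of $f$ with a collar attached. By Lemma~\ref{l2} and (D), the composition is therefore the surgery obstruction, which is bijective by (E).
\end{proof}

\begin{proposition}\label{p1}
For every finite complex $K$ and every $\xi:K\to BSTOP$, the map $d_{\xi}:[K,G/TOP]\to[K^{\xi},\Lp]$ is bijective.
\end{proposition}

\begin{proof}
Represent $\xi$ by an $\mathbb{R}^{k}$-bundle, $k\ge 1$, and let $S_{x}\subset T(\xi)$ be the one-point compactification of its fiber over $x\in K$. Put $Y=\Omega^{\infty}\Sigma^{k}\Lp$, and let $P\to K$ be the fiber bundle whose fiber $P_{x}\cong\Omega^{k}Y$ is the space of based maps $S_{x}\to Y$. A section of $P$ is the same thing as a based map $T(\xi)\to Y$. Hence $[K^{\xi},\Lp]$ is the set of homotopy classes of sections of $P$.

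Consider the difference class over $K\times G/TOP$ of the bundle pulled back from $\xi$ and of the projection to $G/TOP$. It is represented by a based map $\theta:T(\xi)\wedge(G/TOP)_{+}\to Y$. The adjoint of $\theta$ is a map of bundles over $K$,
\[
\Theta:K\times G/TOP\to P,\qquad\Theta(x,y)(v)=\theta(v\wedge y)\quad(v\in S_{x}).
\]
Apply \eqref{e3} to a map $(\varphi,g):K'\to K\times G/TOP$. It says that
\begin{equation}\label{e4}
d_{\varphi^{*}\xi}(g)\ \text{ is represented by the section }\ z\mapsto\Theta(\varphi(z),g(z))\ \text{ of }\varphi^{*}P.
\end{equation}

First, let $\varphi:S^{j}\to K$ be constant with value $x$. By \eqref{e4} and Lemma~\ref{l3}, the map of fibers $\Theta_{x}:G/TOP\to P_{x}$ induces a bijection $[S^{j},G/TOP]\to[S^{j},P_{x}]$ for every $j\ge 1$. These sets are the homotopy groups, since $G/TOP$ is simply connected and $P_{x}\simeq\Omega^{\infty}\Lp$ is a connected loop space. Thus every $\Theta_{x}$ is a weak homotopy equivalence.

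A map of fibrations over a finite complex which is a weak equivalence on each fiber induces a weak equivalence of the spaces of sections. This is the usual induction over the cells: when an $i$-cell is attached, restriction of sections is a fibration, whose fibers are the spaces of extensions over $D^{i}$ of maps from $S^{i-1}$ to the fiber, and a weak equivalence induces weak equivalences of such spaces. In particular, $\Theta$ induces a bijection on homotopy classes of sections. By \eqref{e4} with $\varphi=Id_{K}$, this bijection is $d_{\xi}$.
\end{proof}

Finally, choose a homotopy equivalence $\varphi:K\to X$ with $K$ a finite complex. By \eqref{e3} and Proposition~\ref{p1}, the map $d_{\xi_{0}}$ is bijective. Three sides of diagram~\ref{d1} are now bijections, hence so is $t$. This proves Theorem~\ref{main}.\qed

\section{Epilogue}\label{s5}

The local homology of $X$ entered only through Poincar\'{e} duality, and the hypothesis $n\ge 5$ was not used. Lemma~\ref{l2} and Proposition~\ref{p1} therefore also reprove the known bijection $\mathcal{N}(X)\cong H_{n}(X;\Lp)$ for closed oriented topological manifolds, and for finite oriented Poincar\'{e} complexes with $\mathcal{N}(X)\ne\emptyset$.

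The proof of Proposition~\ref{p1} follows the pattern of the standard proof of the Thom isomorphism. A Thom class serves there to produce a map of bundles which is an equivalence on each fiber. Here the difference class already is such a map, and this is why no products are required. They are still needed for the further statement, proved along the way in \cite{HR21} and \cite{KMM13}, that the bijection is duality with respect to a symmetric $\mathbb{L}$-theory orientation. That statement is not part of Theorem~\ref{main}, and we have not reproved it.

\end{document}
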